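\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{algorithmic}
\usepackage{algorithm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\symS}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hole}{{\circ}}
\newcommand{\mk}{{\ast}}
\newcommand{\fr}{\,\|\,}
\newcommand{\st}{\,|\,}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}

\begin{document}

\title{Sorting with three ordered stacks in series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We enumerate the permutations that can be sorted by three stacks in series when the entries of every stack must increase from top to bottom. Atkinson, Murphy and Ru\v{s}kuc solved the case of two stacks in 2002 by means of a greedy algorithm, which is not optimal for three. We replace it by an inclusion--exclusion formula. This leads to a system of three matrix equations for the generating function, and to an algorithm that finds the first $n$ terms in $O(n^8)$ arithmetic operations.
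\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:in}

We write $\symS_n$ for the set of permutations of $\{1,\dotsc,n\}$, and we regard a permutation as the list of its entries, read from left to right.

Knuth~\cite{Knuth} proved that the permutations that one stack can sort are counted by the Catalan numbers. He also asked what can be sorted by several stacks \emph{in series}. In such a machine an entry moves from the input to the first stack, from each stack to the next, and from the last stack to the output. A stack is \emph{ordered} if its entries are required to increase from top to bottom at all times. We call a permutation \emph{sortable} if some sequence of moves on three ordered stacks in series outputs its entries in increasing order, and we let $a_n$ be the number of sortable permutations in $\symS_n$. Figure~\ref{fig:run} shows that $2541673$ is sortable.

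\begin{figure}[htbp]
\begin{center}
\begin{tabular}{l|c|c|c|r}
output & third & second & first & input\\
\hline
 & & & & $2541673$\\
 & $2$ & $5$ & $4$ & $1673$\\
$12$ & & $5$ & $4$ & $673$\\
$12$ & $45$ & & & $673$\\
$12$ & $45$ & $6$ & $7$ & $3$\\
$1234567$ & & & &
\end{tabular}
\caption{Six stages in the sorting of $2541673$. Each stack is listed from its top}
\label{fig:run}
\end{center}
\end{figure}

Note that $4$ is kept in the first stack although it could have been put on top of $5$. Had we made that move, $4$ would have reached the third stack ahead of $5$, and there would have been no room for $7$.

Atkinson, Murphy and Ru\v{s}kuc~\cite{AMR} showed that no such foresight is needed with two ordered stacks: it is always safe to make the available move that is closest to the output. From this they deduced that the permutations sortable by two ordered stacks are equinumerous with those avoiding $1342$, which had been counted by B\'ona~\cite{Bona}. Bloom and Vatter~\cite{BV} later found a simpler proof. Smith~\cite{Smith} showed that this greedy algorithm is not optimal for three or more stacks. To our knowledge neither a formula nor a polynomial-time algorithm for $a_n$ has been given.

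More is known if one always makes the move closest to the input, which is West's procedure~\cite{West}. Zeilberger~\cite{Z} counted the permutations it sorts with two stacks. For three stacks Defant~\cite{Defant} found a polynomial-time recurrence, which Defant, Elvey Price and Guttmann~\cite{DEG} turned into a functional equation. These results concern one fixed run for each permutation. In our problem a permutation may have many successful runs, and it must be counted once.

In this paper we solve the enumeration problem for three ordered stacks. The solution is not a closed formula. It is a system of equations for the generating function (Theorem~\ref{thm:gf}) together with a polynomial-time algorithm (Theorem~\ref{thm:algo}), and hence an answer in the sense of Wilf~\cite{Wilf}.

In Section~\ref{sec:sched} we choose the times of the moves for the entries $1,2,\dotsc,n$ in turn. The main point is that if two choices for an entry can both be completed, then so can a choice that has the disadvantages of both. In Section~\ref{sec:states} this lets us express $a_n$ as a signed number of paths through a set of states. There are exponentially many states, but in Section~\ref{sec:algo} we show that the number of paths to a state factors into small pieces.

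Building a permutation in order of increasing value is a standard device, used for instance in the insertion encoding of Albert, Linton and Ru\v{s}kuc~\cite{ALR}. Our factorization is a matrix product in the spirit of Derrida, \textit{et al.}~\cite{DEHP}. See \'Ulfarsson~\cite{U} for another recent polynomial-time enumeration in which the states have unbounded length. The proofs below do not depend on any of these papers.

\section{Schedules}
\label{sec:sched}

\subsection{From runs to schedules}
The top entry of an ordered stack is its smallest entry. The rules of the machine can therefore be stated as follows: \emph{an entry may be moved out of a stack, or into a stack, if and only if that stack holds no smaller entry}. In particular an entry is never obstructed by larger ones.

Fix $\pi$ in $\symS_n$ and let $\alpha_v$ be the position of the entry $v$. We think of $\alpha_v$ as the time at which $v$ leaves the input. Put $f_0=0$ and
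\[
f_v=\max(\alpha_1,\dotsc,\alpha_v),\qquad \omega_v=f_v+\frac{v}{n+1}.
\]
We say that $v$ is \emph{waiting} if $\alpha_v<f_v$, that is, if some smaller entry comes after it. The other entries can go straight to the output. A waiting entry $v$ will enter the second stack at a time $\beta_v$, the third stack at a time $\gamma_v$, and the output at time $\omega_v$.

\begin{definition}\label{def:sched}
A \emph{schedule of size $k$} for $\pi$ assigns a real interval $[\beta_v,\gamma_v]$ to each waiting entry $v\le k$ in such a way that
\begin{enumerate}
\item $\alpha_v<\beta_v<\gamma_v<\omega_v$, and $\gamma_v$ is not an integer;
\item $\alpha_w\notin[\alpha_v,\beta_v]$ for all $w>v$;
\item $\beta_v\notin[\alpha_u,\gamma_u]$ and $\gamma_v\notin[\beta_u,\omega_u]$ for all waiting $u<v$.
\end{enumerate}
A schedule is \emph{good} if it can be extended to a schedule of size $n$.
\end{definition}

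\begin{example}\label{ex:sched}
The waiting entries of $2541673$ are $2,4,5,6$ and $7$. The run in Figure~\ref{fig:run} is described by giving them the intervals
\[
[1.2,1.4],\quad [4.6,4.8],\quad [2.5,4.4],\quad [5.5,7.7],\quad [7.8,7.85].
\]
\end{example}

\begin{lemma}\label{lem:sched}
A permutation in $\symS_n$ is sortable if and only if it has a schedule of size $n$.
\end{lemma}

\begin{proof}
Suppose that a schedule is given. Its conditions are open, so after a small perturbation the numbers $\beta_v$, $\gamma_v$ and $\omega_v$ are distinct and not integers. Move each waiting entry at its four times, and pass every other entry $v$ through the whole machine at time $\alpha_v$. For the latter we have $\omega_{v-1}<f_{v-1}+1\le\alpha_v$, so the entries reach the output in increasing order. Hence no smaller entry is in the machine when an entry is output or passed through. The moves of waiting entries into the first stack are legal by (2), and their moves into the second and third stacks are legal by (3).

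Conversely, take a run that sorts $\pi$. Change it so that, whenever the next entry due in the output is in one of the stacks, it is moved to the output at once. This is legal because that entry is the smallest one present, and its absence cannot obstruct a later move. Now $v$ is output after the $f_v$th input move and before the next one, and an entry that is not waiting is output directly after it is read. We can therefore assign times to the moves, respecting their order, so that the $i$th input move occurs at time $i$ and each waiting entry $v$ is output at time $\omega_v$. The rules of the machine give (2) and (3).
\end{proof}

Let $S$ be a schedule of size $k$. A real number is \emph{$\beta$-free} for $S$ if it lies in none of the intervals $[\alpha_u,\gamma_u]$. It is \emph{$\gamma$-free} if it is not an integer and lies in none of the intervals $[\beta_u,\omega_u]$. Here $u$ ranges over the waiting entries up to $k$. Both sets of free times are open, and both contain every non-integer greater than $\omega_k$.

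Suppose that $k+1$ is waiting. An interval $J$ is \emph{admissible} if assigning it to $k+1$ extends $S$ to a schedule, which we denote $S+J$. A smaller interval forbids fewer times, so for admissible $J$ and $J'$,
\begin{equation}\label{eq:shrink}
\text{if $J'\subseteq J$ and $S+J$ is good, then $S+J'$ is good.}
\end{equation}

\subsection{Combining two schedules}
At a $\beta$-free time none of the scheduled entries is in the first two stacks. At such a time we can switch from one schedule to another.

\begin{lemma}\label{lem:splice}
Let $S$ and $S'$ be schedules of size $k$ for $\pi$, and let $q$ be $\beta$-free for $S$. Give each waiting entry $v\le k$ its interval from $S$ if $\alpha_v<q$, and its interval from $S'$ otherwise. The result is a schedule, which we call the \emph{splice} of $S$ and $S'$ at $q$.

On $(-\infty,q]$ the splice has the same free times, of either kind, as $S$. If $q'\ge q$ is $\beta$-free for $S'$, then on $[q',\infty)$ it has the same free times as $S'$.
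\end{lemma}

\begin{proof}
We use primes for the times in $S'$. Since $q$ is $\beta$-free for $S$, each scheduled entry satisfies either $\gamma_v<q$ or $\alpha_v>q$. We only need to check (3) for entries $u<v$ that arrive on different sides of $q$. If $\alpha_v<q$, then $\beta_v<\gamma_v<q<\alpha_u$, and (3) holds. If $\alpha_u<q$, then $\beta'_v>q>\gamma_u$. Moreover, (2) for $S'$ gives $\beta'_u<\alpha_v<\gamma'_v$, and then (3) for $S'$ gives $\gamma'_v>\omega_u$. So (3) holds in this case too.

The entries arriving after $q$ forbid no time in $(-\infty,q]$, which proves the first claim about free times. If $u$ arrives before $q$, then $\gamma_u<q'$ and $\gamma'_u<q'$. Thus, in both $S$ and $S'$, the only effect of $u$ on $[q',\infty)$ is that the times up to $\omega_u$ are not $\gamma$-free. This proves the second claim.
\end{proof}

An early interval for an entry leaves more $\beta$-free times for the larger entries, and a late interval leaves more $\gamma$-free times. The next proposition shows that if both succeed, then neither advantage was needed.

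\begin{proposition}\label{prop:hull}
Let $J_1$ and $J_2$ be admissible intervals for a schedule $S$, and let $J_0$ be the smallest interval containing both. Then $J_0$ is admissible, and $S+J_0$ is good if and only if both $S+J_1$ and $S+J_2$ are good.
\end{proposition}

\begin{proof}
Apart from $\beta_v<\gamma_v$, Definition~\ref{def:sched} restricts the two endpoints separately, so $J_0$ is admissible. One implication follows from \eqref{eq:shrink}.

For the other, let $u$ be the entry that receives the interval. For $k\ge u$ and $i=0,1,2$ let $\F^i_k$ be the set of schedules of size $k$ that extend $S+J_i$. Given real numbers $p\le q$, say that a schedule \emph{allows} the pair $(p,q)$ if $p$ and $q$ are $\beta$-free and, when $p<q$, some time strictly between them is $\gamma$-free. We prove the following by induction on $k$.
\begin{quote}
If a member of $\F^1_k$ and a member of $\F^2_k$ allow $(p,q)$, then some member of $\F^0_k$ allows $(p,q)$.
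\end{quote}
Every schedule allows $(0,0)$, so the case $k=n$ proves the proposition.

Let $k=u$. A time that is $\beta$-free for both $S+J_1$ and $S+J_2$ is $\beta$-free for $S+J_0$, and $S+J_0$ has the same $\gamma$-free times as one of the other two. The claim follows.

Now let $k=v>u$. If $v$ is not waiting there is nothing to prove, so assume that it is. Let $T^1\in\F^1_v$ and $T^2\in\F^2_v$ allow $(p,q)$. Then neither $p$ nor $q$ equals $\alpha_v$. If $p>\alpha_v$, then $p$ comes after the interval of $v$ in $T^1$, so no time in $[p,\omega_v]$ is $\gamma$-free, and hence $p=q$ or $q>\omega_v$. We are therefore in one of four cases. To each case, and each number $\beta$, we attach two pairs.
\[
\begin{array}{l|c|c}
\text{case} & \text{left pair} & \text{right pair}\\
\hline
q<\alpha_v & (p,q) & (\beta,\beta)\\
p<\alpha_v<q\le\omega_v & (p,\beta) & (\beta,q)\\
p<\alpha_v\text{ and }q>\omega_v & (p,p) & (\beta,\beta)\\
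p>\alpha_v & (\beta,\beta) & (\beta,p)
\end{array}
\]
Let $\beta^1$ and $\beta^2$ be the values of $\beta_v$ in $T^1$ and $T^2$, and let $\beta$ be either of them. Note that $\beta<q$ in the second case and $\beta<p$ in the fourth.

We claim that a schedule of size $v-1$ has an extension with $\beta_v=\beta$ that allows $(p,q)$ if and only if it allows both pairs. Indeed, the extension removes $[\alpha_v,\gamma_v]$ from the $\beta$-free times and $[\beta,\omega_v]$ from the $\gamma$-free times, and it leaves the times after $\omega_v$ free. The left pair records what is needed before $\beta$. The right pair records that $\beta$ is $\beta$-free and that $\gamma_v$ can be chosen early enough. The requirement $\gamma_v<\omega_v$ is no obstacle, since the times just below $\omega_v$ are $\gamma$-free for every schedule of size $v-1$.

Let $R^1$ and $R^2$ be the restrictions of $T^1$ and $T^2$ to size $v-1$. Then $R^i$ allows the two pairs for $\beta^i$. By symmetry assume that $\beta^1\le\beta^2$, and let $R$ be the splice of $R^1$ and $R^2$ at $\beta^1$. It has the free times of $R^1$ up to $\beta^1$ and those of $R^2$ from $\beta^2$ on. Hence it allows the two pairs for $\beta^1$ and also the two pairs for $\beta^2$. It agrees with $S$ on the entries below $u$ and gives $u$ one of the intervals $J_1$ and $J_2$, so it lies in $\F^1_{v-1}$ or $\F^2_{v-1}$. Put $\beta=\beta^2$ in the first case and $\beta=\beta^1$ in the second.

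Each of the two pairs for $\beta$ is now allowed by a member of $\F^1_{v-1}$ and by a member of $\F^2_{v-1}$. By induction, each is allowed by a member of $\F^0_{v-1}$. Splice these two members at the second coordinate of the left pair. The result lies in $\F^0_{v-1}$ and allows both pairs, so it extends to a member of $\F^0_v$ that allows $(p,q)$.
\end{proof}

\section{Counting sortable permutations with signs}
\label{sec:states}

In this section we replace a schedule by a word that records only what the larger entries need to know.

\subsection{Gates and zones}
Let $S$ be a schedule of size $k$. A \emph{hole} is a position $i\le f_k$ occupied by an entry larger than $k$. Remove from the interval $(0,f_k+1)$ the holes and the times that are not $\beta$-free. We call the components of what remains \emph{gates}, and the components of what was removed \emph{zones}. From left to right they are
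\[
G_0,\ K_1,\ G_1,\ \dotsc,\ K_r,\ G_r,
\]
where the gates $G_i$ are open intervals and the zones $K_i$ are closed intervals or points. A gate is \emph{fresh} if it contains a $\gamma$-free time, and \emph{stale} otherwise. The last gate contains $(\omega_k,f_k+1)$, so it is fresh.

\begin{lemma}\label{lem:gate}
If a time in a gate is $\gamma$-free, then so is every later non-integer in that gate.
\end{lemma}

\begin{proof}
The left endpoint of an interval $[\beta_u,\omega_u]$ is not $\beta$-free, so it does not lie in a gate.
\end{proof}

We describe the zone $K_i$ by a word $Z_i$. Write $\hole$ for each of its holes. The holes cut the zone into pieces, and we write a \emph{mark} $\mk$ in the place of the last piece that contains a $\gamma$-free time, if there is one. Thus a \emph{zone word} has the form $\hole^a$ or $\hole^a\mk\hole^b$, with $a,b\ge0$. When zone words are concatenated we keep only the last mark. We write $\overline Z$ for $Z$ without its mark, and $Z^-$ for $Z$ without its last $\hole$.

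The \emph{state} of $S$ is the sequence $(g_0,Z_1,g_1,\dotsc,Z_r,g_r)$, where $g_i$ says whether $G_i$ is fresh or stale. More generally, any sequence of this form with $g_r$ fresh is called a state. We print a fresh gate as $\|$ and a stale gate as $|$. The schedule of size $0$ has the \emph{initial state} $\|$.

\begin{example}\label{ex:state}
Restrict the schedule in Example~\ref{ex:sched} to size $4$. The holes are $2$, $5$ and $6$, and the zones are $[1,1.4]$, $\{2\}$, $[3,4.8]$, $\{5\}$ and $\{6\}$. The $\gamma$-free times are the non-integers outside $[1.2,4.25]$ and $[4.6,7.5]$. The state is
\[
\fr\mk\st\hole\st\mk\st\hole\st\hole\fr.
\]
\end{example}

\subsection{Steps}
Let $s=(g_0,Z_1,\dotsc,Z_r,g_r)$ be a state. For $1\le i\le r$ let $\rho(i)$ be the least $j\ge i$ such that
\[
\text{$g_j$ is fresh,}\qquad\text{or}\qquad\text{$j>i$ and $Z_j$ is marked.}
\]
If $s$ is the state of a schedule and $j=\rho(i)$, then the first $\gamma$-free times to the right of $K_i$ lie in $K_j\cup G_j$.

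Suppose that $Z_i$ contains a $\hole$, and let $e\ge i$. The state $s(i,e)$ is obtained from $s$ by replacing $Z_i,g_i,\dotsc,g_{e-1},Z_e$ with the single word
\[
Z_i^-\,\overline{Z_{i+1}}\dotsm\overline{Z_e},
\]
erasing the marks of $Z_{e+1},\dotsc,Z_r$, and making $g_e,\dotsc,g_{r-1}$ stale. The state $s^\mk(i,e)$ is defined in the same way, but with a mark inserted directly after $Z_i^-$.

\begin{definition}\label{def:steps}
The following are the \emph{steps} from $s$.
\begin{enumerate}
\item For each $d\ge0$, a \emph{skip of length $d$} appends $d$ copies of $\hole\fr$ to $s$. It has sign $+$.
\item Suppose that $Z_i$ contains a $\hole$, and let $j=\rho(i)$. There is a \emph{fill} leading to $s(i,j)$, with sign $+$. If $Z_{i+1},\dotsc,Z_j$ contain no $\hole$, there are two more fills. One leads to $s^\mk(i,\rho(j))$ and has sign $+$. The other leads to $s(i,\rho(j))$ and has sign $-$.
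\end{enumerate}
A \emph{path} is a sequence of consecutive steps. Its sign is the product of their signs.
\end{definition}

A step \emph{matches} the entry $v$ of $\pi$ in the following cases. If $v$ is not waiting, the step must be a skip of length $\alpha_v-f_{v-1}-1$. If $v$ is waiting, then $\alpha_v$ is a hole at size $v-1$, say the $h$th from the left, and the step must be a fill that deletes the $h$th letter $\hole$ of the state.

\begin{example}
We continue Example~\ref{ex:state}. For the entry $5$ we have $i=2$, $j=3$ and $\rho(j)=5$. Writing $\varepsilon$ for the empty word, the three matching fills lead to
\[
\fr\mk\st\varepsilon\st\hole\st\hole\fr,\qquad
\fr\mk\st\mk\hole\hole\fr,\qquad
\fr\mk\st\hole\hole\fr,
\]
with signs $+$, $+$ and $-$. The entry $6$ occupies the left of the two remaining holes, so only the first state has a matching step. The signed number of paths matching $5,6,7$ is $1$. For the permutation $2541763$ all three states can be continued, and the signed number is $1+1-1$.
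\end{example}

\begin{proposition}\label{prop:signed}
Let $S$ be a schedule of size $k$ for $\pi$, with state $s$. The signed number of paths from $s$ whose steps match $k+1,\dotsc,n$ is $1$ if $S$ is good, and $0$ otherwise.
\end{proposition}

\begin{proof}
We use downward induction on $k$. The case $k=n$ is trivial, so let $v=k+1\le n$. If $v$ is not waiting, then $S$ is also a schedule of size $v$. All non-integers after $\omega_k$ are free of both kinds, so each new hole is an unmarked zone followed by a fresh gate. The new state is thus given by the matching skip, and we are done by induction.

Assume that $v$ is waiting, and let $\alpha_v$ lie in $K_i$. In an admissible interval $[\beta,\gamma]$ the time $\beta$ lies in a gate to the right of $\alpha_v$, with no hole in between. If $\alpha_v$ is not the last hole of $K_i$, there is neither an admissible interval nor a matching step. So assume that it is the last hole, and let $j=\rho(i)$.

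Call an admissible interval $[\beta,\gamma]$ \emph{late} if there is a $\gamma$-free time between $K_i$ and $\beta$, and \emph{early} otherwise. Its \emph{reach} is the index $e$ for which $\gamma\in K_e\cup G_e$. Adding the interval to $S$ has two effects. Removing $[\alpha_v,\gamma]$ from the $\beta$-free times joins $K_i,\dotsc,K_e$ into one zone, and leaves a nonempty final part of $G_e$ as the next gate. Removing $[\beta,\omega_v]$ from the $\gamma$-free times leaves none to the right of $\beta$, except in the last gate. Hence the new state is $s(i,e)$ if the interval is early, and $s^\mk(i,e)$ if it is late.

Say that an admissible interval $J$ \emph{succeeds} if $S+J$ is good. By induction this depends only on the new state, and so only on the reach of $J$ and on whether it is early or late. We make two observations.

\smallskip
\emph{If an early interval succeeds, then so does an early interval $J_1$ of reach $j$.} The left endpoint of an early interval precedes the $\gamma$-free times to the right of $K_i$, and the first of these lie in $K_j\cup G_j$. So the reach is at least $j$. If it is larger, we move the right endpoint back to such a time and apply \eqref{eq:shrink}. The same argument shows that $J_1$ exists whenever some early interval does. This is certainly so if $G_i$ is stale.

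\smallskip
\emph{If a late interval succeeds, then so does a late interval $J_2$ of reach $\rho(j)$.} The left endpoint of a late interval lies in a gate $G_h$ with $h\ge j$. If $h>j$, we move it back to a point near the right end of $G_j$. By Lemma~\ref{lem:gate} the interval is still late, and its reach is unchanged, so it still succeeds. Now the reach is at least $\rho(j)$, and there are $\gamma$-free times in $K_{\rho(j)}\cup G_{\rho(j)}$ to the right of the left endpoint. We shrink the interval as before. Late intervals exist if and only if $K_{i+1},\dotsc,K_j$ contain no holes, and in that case $J_2$ exists.

\smallskip
In both existence statements the bound $\gamma<\omega_v$ can be met, because $(\omega_k,\omega_v)$ lies in the last gate and is free of both kinds.

There are now three cases. If there is no late interval, then $G_i$ is stale and the only matching step leads to the state of $S+J_1$. If there is no early interval, then $G_i$ is fresh and $\rho(j)=j=i$. The first and third fills then cancel, and the remaining one leads to the state of $S+J_2$. In either case the claim follows by induction.

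Finally, suppose that both $J_1$ and $J_2$ exist, and let $J_0$ be the smallest interval containing them. It is early and has reach $\rho(j)$. The three matching fills therefore lead to the states of $S+J_1$, $S+J_2$ and $S+J_0$. Let $\chi_l$ be $1$ if $J_l$ succeeds and $0$ otherwise. By induction and Proposition~\ref{prop:hull}, the signed number of paths is
\[
\chi_1+\chi_2-\chi_0=\chi_1+\chi_2-\chi_1\chi_2.
\]
This is $1$ if at least one of $J_1$ and $J_2$ succeeds, and $0$ otherwise. By the two observations, the former happens exactly when $S$ is good.
\end{proof}

\begin{theorem}\label{thm:paths}
The number $a_n$ is the signed number of paths with $n$ steps that start at the initial state and end at a state with no letter $\hole$.
\end{theorem}

\begin{proof}
The steps of such a path tell us, in turn, the positions of $1,2,\dotsc,n$. Since no hole is left at the end, the path matches exactly one permutation in $\symS_n$. Conversely, a path that matches all the entries of a permutation ends with no $\hole$. Now apply Proposition~\ref{prop:signed} to the schedule of size $0$ of each permutation, and use Lemma~\ref{lem:sched}.
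\end{proof}

\section{An algorithm}
\label{sec:algo}

A skip of length $0$ does not change the state. Let $b_n$ be the signed number of the paths in Theorem~\ref{thm:paths} that have no such skip. Then
\begin{equation}\label{eq:binom}
a_n=\sum_{k=0}^n\binom nk b_k.
\end{equation}
From now on all skips have positive length.

A fill affects every zone to its right, but only by erasing marks and making gates stale. The zones on one side of a gate therefore need to know only how many fills have gone past it. We record this number as a label. The last gate always has the label $\infty$. A skip gives the label $0$ to the old last gate and to every new gate but the last. A fill leading to $s(i,e)$ or $s^\mk(i,e)$ adds $1$ to the labels of $g_e,\dotsc,g_r$, where $\infty+1=\infty$. A gate is fresh if and only if its label is $0$ or $\infty$. So every path from the initial state ends in a \emph{labelled state} $(c_0,Z_1,c_1,\dotsc,Z_r,c_r)$.

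We shall use matrices whose rows and columns are indexed by the labels $0,1,2,\dotsc,\infty$. We write $M[c,d]$ for an entry of $M$, $I$ for the identity matrix, and $E_{c,d}$ for the matrix whose only nonzero entry is a $1$ in place $[c,d]$. Let
\[
F=E_{0,0}+E_{\infty,\infty},\qquad
L=\sum_{c<\infty}E_{c+1,c},\qquad
U=E_{\infty,\infty}+\sum_{c<\infty}E_{c,c+1}.
\]
Our unknowns are three matrices $T(x)$, $Y(y,x)$ and $R(x)$, whose entries are power series in $z$ and the indicated variables. With the notation
\begin{align*}
\Delta T(x)&=\frac{T(x)-T(0)}{x},\\
\Delta Y(y,x)&=\frac{Y(y,x)-Y(y,0)}{x}+\frac{Y(y,0)-Y(0,0)}{y},
\end{align*}
they are defined by the equations
\begin{align}
T(x)&=x(E_{0,0}+E_{0,\infty})+z\,T(x)E_{\infty,0}\label{eq:T}\\
&\qquad+L\,T(x)\,U+z\,\Delta T(x)R(x)\,U,\notag\\
Y(y,x)&=z\,Y(y,x)E_{\infty,0}\label{eq:Y}\\
&\qquad+z\bigl(\Delta Y(y,x)(I-R(0))+\Delta T(y)R(0)\bigr)R(x)\,U,\notag\\
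R(x)&=F+(I-F)\bigl(Y(x,x)+(T(x)-Y(x,x))R(x)\bigr).\label{eq:R}
\end{align}
Let $T_k$, $Y_k$ and $R_k$ denote the coefficients of $z^k$.

\begin{lemma}\label{lem:unique}
Equations \eqref{eq:T}--\eqref{eq:R} determine $T$, $Y$ and $R$. The entries $[c,d]$ of $T_k$, $Y_k$ and $R_k$ vanish when $c+k<d<\infty$. Row $\infty$ of $T$ and of $Y$ is zero.
\end{lemma}

\begin{proof}
Equation \eqref{eq:Y} gives $Y_k$ in terms of coefficients of lower powers of $z$, and in particular $Y_0=0$. Equation \eqref{eq:T} then gives $T_k$ one row at a time, since row $c$ of $LT_kU$ involves only row $c-1$ of $T_k$. As $T_0$ is divisible by $x$, equation \eqref{eq:R} gives $R_k$ one power of $x$ at a time. The other two claims follow by induction in the same order. They show that every matrix product along the way involves only finite sums.
\end{proof}

For each zone word $Z$ define a matrix $A_Z$ of power series in $z$ by
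\[
Y(y,x)=\sum_{a,b\ge0}A_{\hole^a\mk\hole^b}\,y^ax^b,\qquad
T(x)-Y(x,x)=\sum_{a\ge0}A_{\hole^a}\,x^a.
\]
Thus $T(x)$ is the sum of all the $A_Z$, with $x$ marking the letters $\hole$. The \emph{weight} of a sequence $(c_h,Z_{h+1},c_{h+1},\dotsc,Z_e,c_e)$ is the product of the entries $A_{Z_l}[c_{l-1},c_l]$ for $h<l\le e$.

\begin{proposition}\label{prop:product}
Let $s=(c_0,Z_1,\dotsc,Z_r,c_r)$, where $r\ge1$, $c_0=0$, $c_r=\infty$ and the other labels are finite. Count the paths from the initial state to $s$ with their signs, and with $z$ marking the steps. The resulting generating function is $z$ times the weight of $s$.
\end{proposition}

\begin{proof}
We first interpret the equations. The matrix $F$ selects the labels of fresh gates. Iterating \eqref{eq:R} shows that $R(x)[c,d]$ is the total weight, with $x$ marking the letters $\hole$, of the sequences that start with the label $c$, end with the label $d$, and stop as soon as they reach a fresh gate or have passed a marked zone. These are exactly the stretches from gate $i$ to gate $\rho(i)$ of a state. The stretches with no $\hole$ are counted by $R(0)$.

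A fill replaces a stretch $(c_{i-1},Z_i,\dotsc,Z_e,c_e)$ by $(c_{i-1},Z,c_e+1)$ for some zone word $Z$. Whether it is permitted, its sign, and the word $Z$ depend only on that stretch and on which of the three kinds of fill it is. Let $Q_Z[c,d]$ be the signed sum of the weights of the stretches with $c_{i-1}=c$ and $c_e=d$, taken over all such replacements that produce $Z$.

The operator $\Delta$ changes $Z_i$ into $Z_i^-$, and discards the words with no $\hole$. Take the generating function of the $Q_Z$ for marked $Z$, with $y$ and $x$ marking the letters $\hole$ before and after the mark. The three kinds of fill contribute
\[
\Delta Y(y,x)R(x),\qquad \Delta T(y)R(0)R(x),\qquad -\Delta Y(y,x)R(0)R(x)
\]
to it. If instead we sum over all $Z$ and disregard marks, the last two kinds cancel and we are left with $\Delta T(x)R(x)$. Equations \eqref{eq:T} and \eqref{eq:Y} therefore say that, for every zone word $Z$,
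\begin{equation}\label{eq:A}
A_Z=C_Z+z\,A_ZE_{\infty,0}+\sum_{W\colon\overline W=Z}L\,A_W\,U+z\,Q_Z\,U,
\end{equation}
where $C_\hole=E_{0,0}+E_{0,\infty}$ and $C_Z=0$ for $Z\ne\hole$. We call the four terms on the right a \emph{birth}, a \emph{freeze}, a \emph{pass} and a \emph{merge}.

Now expand the factors of the weight of $s$ by \eqref{eq:A}, from right to left, and stop as soon as a freeze or a merge has been chosen. Since $c_r=\infty$, the last factor cannot be a freeze. If the factor of $Z_l$ is a pass, then $1\le c_{l-1}<\infty$, so $l>1$ and the factor of $Z_{l-1}$ must be a pass or a merge. If the factor of $Z_l$ is a birth, then $c_{l-1}=0$, so either $l=1$ or the factor of $Z_{l-1}$ must be a birth or a freeze. The expansion thus has three groups of terms.
\begin{enumerate}
\item A merge followed by passes. These terms add up to $z$ times the signed sum of the weights of $s'$, over all fills from a labelled state $s'$ to $s$.
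\item A freeze followed by births. These terms add up to $z$ times the sum of the weights of $s'$, over all skips to $s$ from a labelled state $s'$ other than the initial one.
\item Births only. This term is $1$ if a skip leads from the initial state to $s$, and $0$ otherwise.
\end{enumerate}
After multiplying by $z$ we have the recurrence obtained by classifying the paths to $s$ according to their last step. The proposition follows by induction on the power of $z$.
\end{proof}

The zone words with no $\hole$ are those whose matrices add up to $T(0)$. Summing Proposition~\ref{prop:product} over the labelled states made from these words, and using Theorem~\ref{thm:paths} and \eqref{eq:binom}, we arrive at our main result.

\begin{theorem}\label{thm:gf}
Let $T$, $Y$ and $R$ be the solution of \eqref{eq:T}--\eqref{eq:R}, and let
\[
B(z)=1+z\sum_{r\ge1}T(0)^r[0,\infty].
\]
Then $B(z)=\sum_{n\ge0}b_nz^n$, and the permutations sortable by three ordered stacks in series have the generating function
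\[
\sum_{n\ge0}a_nz^n=\frac1{1-z}\,B\Bigl(\frac z{1-z}\Bigr).
\]
\end{theorem}

Algorithm~\ref{algo:count} extracts the coefficients. In it, $V$ stands for column $\infty$ of $\sum_{r\ge1}T(0)^r$. The coefficient of $z^ky^ax^b$ in a finite row $c$ of one of our matrices is called \emph{relevant} if
\[
k+a+b\le n\qquad\text{and}\qquad k+c\le n.
\]

\begin{algorithm}[h]
\caption{$\mathsf{CountSortable}$}
\label{algo:count}
\begin{algorithmic}[1]
\REQUIRE an integer $n\ge1$
\FOR{$k=0,\dotsc,n-1$}
\STATE find the relevant coefficients of $Y_k$ from \eqref{eq:Y}
\STATE find those of $T_k$ from \eqref{eq:T}, by increasing row
\STATE find those of $R_k$ from \eqref{eq:R}, by increasing power of $x$
\STATE find the coefficient of $z^k$ in $V[c]$, for $0\le c\le n-k$, from\\
\qquad $V[c]=T(0)[c,\infty]+\sum_{d<\infty}T(0)[c,d]\,V[d]$
\STATE $b_{k+1}:=$ the coefficient of $z^k$ in $V[0]$
\ENDFOR
\RETURN $a_0,\dotsc,a_n$, computed from \eqref{eq:binom} with $b_0=1$
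\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:algo}
The numbers $a_0,\dotsc,a_n$ can be computed with $O(n^8)$ arithmetic operations on integers of $O(n\log n)$ bits.
\end{theorem}

\begin{proof}
We check that relevant coefficients depend only on relevant coefficients, and on row $\infty$, which is known in advance. The operator $\Delta$ calls for one more power of $x$ or $y$, but it always comes with a factor $z$. Next, consider the coefficient of $z^k$ in row $c$ of a product of two matrices. If the left factor supplies $z^l$, then by Lemma~\ref{lem:unique} the right factor supplies $z^{k-l}$ from row $\infty$ or from a row $d\le c+l$, and $(k-l)+d\le k+c$. Line 5 is a valid recursion because $T(0)$ is divisible by $z$. So Algorithm~\ref{algo:count} is correct.

We store the products $R(0)R(x)$ and $(I-R(0))R(x)$ as we go, so that only two unknown matrices are multiplied at a time. There are $O(n^5)$ coefficients to find, indexed by $k$, $a$, $b$, a row and a column. Each is a sum of $O(n^3)$ terms, indexed by the intermediate label and by the powers of $z$ and $x$ taken from the right factor. The algorithm uses no division, and $a_k\le n!$ for $k\le n$, so we may work modulo $n!+1$.
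\end{proof}

\begin{example}
The first round of the algorithm gives $Y_0=0$ and
\[
T_0(x)=x\sum_{c<\infty}(E_{c,c}+E_{c,\infty}),\qquad
R_0(x)=F+\frac{x}{1-x}\sum_{1\le c<\infty}E_{c,\infty}.
\]
In the second round we find $Y_1=E_{0,1}+\sum_{c<\infty}E_{c,\infty}$ and, for finite $c$,
\[
T_1(x)[c,d]=
\begin{cases}
x&\text{if }d\le c,\\
1&\text{if }d=c+1,\\
1+c/(1-x)&\text{if }d=\infty.
\end{cases}
\]
Continuing, we get $B(z)=1+z^2+2z^3+9z^4+43z^5+\dotsb$, so $a_1,\dotsc,a_5$ are $1,2,6,24,119$. The one permutation of length five that is missing is $23451$.
\end{example}

\section{Open problems}
\label{sec:op}

A direct sum of sortable permutations is sortable, so $a_{m+n}\ge a_ma_n$ and the limit of $a_n^{1/n}$ exists. Can this limit be found from equations \eqref{eq:T}--\eqref{eq:R}? For two ordered stacks the generating function is algebraic and the limit is $8$~\cite{AMR,Bona}. We do not know whether the generating function in Theorem~\ref{thm:gf} is algebraic, or even D-finite.

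Proposition~\ref{prop:hull} relies on the fact that, with three stacks, the only choice for an entry is the interval it spends in the middle stack. With four stacks there are three times to choose for each entry. Can the permutations sortable by four ordered stacks in series be counted in polynomial time?

\end{document}
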